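\documentclass[letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\free}{\mathbb F}
\newcommand{\I}{\mathbf I}
\newcommand{\dsym}{d^{\mathrm{sym}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\lt}{left}
\DeclareMathOperator{\Out}{Out}

\title{\textbf{\Large Contraction, progress and small free factors in Outer space}}
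\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dowdall and Taylor proved that a nondegenerate strongly contracting geodesic in Outer space makes definite progress in the free factor complex. We remove the nondegeneracy hypothesis, and we require contraction only for balls centered within a fixed distance of the geodesic. For an arbitrary geodesic, we show that three quantities bound one another linearly: the contraction constant, the quasigeodesic constant in the factor complex, and the longest time for which a free factor has bounded volume. It follows that sublinearly contracting geodesics are strongly contracting. We prove the same for Morse geodesics, with no thickness assumption.
\end{abstract}

\section{Introduction}

A geodesic is called strongly contracting when the balls disjoint from it have closest point projections of uniformly bounded size. For Teichm\"uller geodesics, work of Minsky \cite{Min} shows that three properties are equivalent: strong contraction, definite progress in the curve complex, and staying in a thick part. The purpose of this paper is to prove a theorem of the same scope for the Outer space $\X$ of a free group $\free$ of rank $r\ge3$, with its asymmetric Lipschitz metric $d$ and its projection $\pi_\F$ to the free factor complex $\F$.

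Algom-Kfir \cite{AK} showed that axes of fully irreducible automorphisms are strongly contracting. Bestvina and Feighn \cite{BF1} extended this to folding paths that make definite progress in $\F$. Dowdall and Taylor \cite{DT1,DT2} extended it to all geodesics making definite progress, with a constant that also depends on the injectivity radius of the terminal endpoint. In the other direction they proved the following.

\begin{theorem}[Dowdall--Taylor {\cite[Theorem 1.3]{DT2}}]\label{th:DT}
A nondegenerate $D$--strongly contracting geodesic in $\X$ is $\epsilon$--thick and projects to a $K$--quasigeodesic in $\F$, where $\epsilon>0$ and $K\ge1$ depend only on $D$ and $r$.
\end{theorem}

Nondegeneracy means that some \emph{backward} distance along the geodesic exceeds a certain multiple of $D$. An arbitrarily long geodesic that comes out of the thin part can fail this condition. The proof in \cite{DT2} gives $\log(1/\epsilon)$ of order $D^2$, and a constant $K$ at least this large. Moreover, as explained there, thickness does not imply contraction in $\X$, so Minsky's third property needs a replacement.

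To state our result, let $\gamma\colon\I\to\X$ be a directed geodesic and write $G_t=\gamma(t)$. For $H\in\X$ put
\[
d(H,\gamma)=\inf_{t\in\I}d(H,G_t),\qquad P(H)=\{t\in\I: d(H,G_t)=d(H,\gamma)\}.
\]
Fix the constants
\[
V=2\cdot10^5\,r^5,\qquad R=14+5\log r .
\]
We attach the following numbers in $[0,\infty]$ to $\gamma$.
\begin{itemize}
\item For $0<\rho\le\infty$, let $D_\rho(\gamma)$ be the least $D$ such that, whenever $d(H,H')\le d(H,\gamma)\le\rho$, the sets $P(H)$ and $P(H')$ are nonempty and $\diam(P(H)\cup P(H'))\le D$. It is $\infty$ if there is no such $D$.
\item Let $K(\gamma)=\sup_{s\le t}\,(t-s)/(1+d_\F(G_s,G_t))$. Since $\pi_\F$ is coarsely Lipschitz, $1+K(\gamma)$ is comparable to the best constant for which $\pi_\F\circ\gamma$ is a parameterized quasigeodesic.
\item Call a compact interval $J\subset\I$ \define{small} if there is a proper nontrivial free factor $A$ with $\vol(A|G_t)\le V$ for all $t\in J$. Here $A|G$ is the core of the $A$--cover of $G$. Let $W(\gamma)$ be the supremum of the lengths of small intervals.
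\end{itemize}

\begin{theorem}\label{th:main}
There is a constant $C$, depending only on $r$, such that for every geodesic $\gamma$ in $\X$ any two of the numbers
\[
1+D_R(\gamma),\qquad 1+D_\infty(\gamma),\qquad 1+K(\gamma),\qquad 1+W(\gamma)
\]
are within a factor $C$ of each other. In particular, if one is finite then all are.
\end{theorem}

The theorem assumes nothing about thickness, nondegeneracy or endpoints. It strengthens Theorem~\ref{th:DT} as follows.

\begin{corollary}\label{cor:main}
There is a constant $C=C(r)$ such that the following hold for every geodesic $\gamma\colon\I\to\X$.
\begin{enumerate}
\item If $\gamma$ is $D$--strongly contracting, then $\pi_\F\circ\gamma$ is a $C(D+1)$--quasigeodesic. If also $|\I|\ge C(D+1)$, then $\gamma$ is $e^{-C(D+1)}$--thick.
\item Let $\kappa\colon[0,\infty)\to[0,\infty)$ be any nondecreasing function. Suppose that closest points on $\gamma$ exist and that $\diam(P(H)\cup P(H'))\le\kappa(d(H,\gamma))$ whenever $d(H,H')\le d(H,\gamma)$. Then $\gamma$ is strongly contracting, and $\pi_\F\circ\gamma$ is a $C(\kappa(R)+1)$--quasigeodesic.
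\end{enumerate}
\end{corollary}

Both bounds in (1) are optimal up to the value of $C$ (Remark~\ref{rem:sharp}). Some length condition is needed for thickness, because every geodesic of diameter at most $D$ is $D$--strongly contracting. Part (2) covers sublinear contraction in the sense of \cite{ACGH}, but $\kappa$ is allowed to grow at any rate.

The condition $W(\gamma)<\infty$ is the replacement for thickness. It enters through a distance formula. Let $\N(s,t)$ be the least number of small intervals needed to cover the interval between $s$ and $t$.

\begin{theorem}\label{th:distance}
There is a constant $C=C(r)$ such that along every geodesic in $\X$,
\[
C^{-1}\N(s,t)\le 1+d_\F(G_s,G_t)\le C\,\N(s,t).
\]
\end{theorem}

Finally, call $\gamma$ \define{Morse} if for each $L$ there is $M(L)$ such that every directed $L$--quasigeodesic with endpoints on $\gamma$ stays within $M(L)$ of $\gamma$ in the symmetrized metric. Hamenst\"adt and Hensel \cite[Theorem 1]{HH} characterized progress in $\F$ by a Morse property, for paths that are assumed to be thick and to be coarse geodesics of the symmetrized metric. It is pointed out in \cite{DT2} that, without further assumptions, asymmetry leaves no evident relation between the Morse property and strong contraction. We show that the two agree.

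\begin{theorem}\label{th:morse}
A geodesic $\gamma$ in $\X$ is Morse if and only if it is strongly contracting. In that case the numbers in Theorem~\ref{th:main} are bounded in terms of $r$ and $M(100)$.
\end{theorem}

\begin{remark}[Time \emph{vs} diameter]\label{rem:time}
We use the term $D$--strongly contracting in the sense of \cite[Definition 3.1]{DT2}, which measures a projection by the distances in both directions between its points. Such a geodesic has nonempty projections \cite[Lemma 3.2]{DT2}, and so $D_\infty(\gamma)\le D$. The two measurements are comparable in a thick part of $\X$. Measuring in the parameter is what lets Theorem~\ref{th:main} hold independently of the terminal injectivity radius.
\end{remark}

\paragraph{Outline of proof.}
Theorem~\ref{th:distance} is proved in \S\S\ref{sec:unfold}--\ref{sec:progress}. We use the framework of Bestvina and Feighn \cite[\S6]{BF1}: legal and illegal segments, the left projection of a factor, and the device of stopping a sequence of folds from $A|G$ to $G$ at bounded size. Their ``legal and illegal'' proposition \cite[Proposition 6.10]{BF1} bounds a distance in $\F$. Our Proposition~\ref{prop:key} has a similar hypothesis and produces boundedly many small intervals. Related analyses of the graphs $A|G_t$ appear in \cite[Lemma 3.1]{BF2} and \cite{BR}. In \S\ref{sec:contract} we bound $D_\infty$ by $W$, using a counting argument modeled on \cite[Proposition 7.2]{BF1}.

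It remains to bound $W$ by $D_R$. As in \cite[\S4]{DT2}, shrinking a loop in a graph moves the projection of the graph to the place where that loop is shortest. The difficulty is that an earlier portion of $\gamma$ may be so near $G_t$ that the contraction hypothesis does not allow any loop to be shrunk. In \S\ref{sec:thin} we prove a volume inequality and use it to find a path that leads away from such a portion. The bound follows in \S\ref{sec:local}, and \S\ref{sec:finish} assembles the main theorem. Morse geodesics are treated in \S\ref{sec:morse}.

\section{Background}\label{sec:background}

The word \define{bounded} means bounded in terms of $r$, unless we say otherwise, and $x\lesssim y$ means $x\le Cy$ with $C$ bounded. See \cite{CV,FM,BF1,DT2} for the material in this section.

\paragraph{Outer space.}
A point of $\X$ is a marked metric graph of volume $1$ with no vertex of valence one. Unless a subdivision is specified, the \define{edges} of such a core graph are the components left by deleting the vertices of valence at least three; a circle has one edge. A graph $G\in\X$ has at most $3r-3$ edges, so its longest edge has length greater than $1/(3r)$. We write $\ell(\alpha|G)$ for the length of the immersed loop representing a conjugacy class $\alpha$, and $\sys(G)$ for the length of a shortest loop. A shortest loop is embedded, and $\sys(G)\le2/3$. The graph is \define{$\epsilon$--thick} if $\sys(G)\ge\epsilon$.

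The number $e^{d(G,H)}$ is the least Lipschitz constant of a difference of markings $G\to H$. A map that realizes it and is linear on edges will be called \define{optimal}. We have
\begin{equation}\label{eq:cand}
d(G,H)=\max_\alpha\log\frac{\ell(\alpha|H)}{\ell(\alpha|G)},
\end{equation}
and the maximum is attained at a \define{candidate} of $G$, that is, an embedded circle, figure eight or barbell. Candidates are primitive and have length at most $2$.

A \define{geodesic} is a path on a closed interval $\I\subset\mathbb R$ with $d(G_s,G_t)=t-s$ for $s\le t$. There is a geodesic from any point to any other. A directed $L$--quasigeodesic satisfies $(t-s)/L-L\le d(q(s),q(t))\le L(t-s)+L$ for $s\le t$. The metric $\dsym(G,H)=d(G,H)+d(H,G)$ induces the usual topology, and $H_k\to G$ as soon as $d(G,H_k)\to0$ or $d(H_k,G)\to0$. The group $\Out(\free)$ acts cocompactly on the $\epsilon$--thick part, and there $\dsym\le\mu_\epsilon d$ for some constant $\mu_\epsilon$ \cite{AB}.

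We use bounded cancellation in the following form \cite[Lemma 3.1]{GJLL}. If $f$ is the lift to universal covers of a $\lambda$--Lipschitz difference of markings defined on $G\in\X$, then $f([x,y])$ lies in the $\lambda$--neighborhood of $[f(x),f(y)]$.

\paragraph{The factor complex.}
A \define{factor} is a proper nontrivial free factor of $\free$, usually taken up to conjugacy. The factors are the vertices of $\F$, and adjacency is given by inclusion. The set $\pi_\F(G)$ consists of the factors represented by subgraphs of $G$. The distances $d_\F(G,H)$ and $d_\F(A,G)$ are the diameters of the corresponding unions. By \cite[\S3]{BF1},
\begin{equation}\label{eq:lip}
d_\F(G,H)\lesssim 1+d(G,H),\qquad d_\F(\langle\alpha\rangle,G)\le6\,\ell(\alpha|G)+13\quad\text{for primitive }\alpha .
\end{equation}

If $Y\to G$ is a $1$--Lipschitz map from a connected graph, with image $A$ on $\pi_1$, then its lift to the $A$--cover covers the core. Hence $\vol(A|G)\le\vol Y$. In particular $\vol(A|H)\le e^{d(G,H)}\vol(A|G)$. Thus intervals of length at most $1$ are small, and an interval is small if some factor has volume at most $V/e$ at its left endpoint and at unit steps thereafter.

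\paragraph{Free splittings.}
A set of edges of a core graph is dual to a free splitting, obtained by collapsing the other edges. Distinct edges give distinct one-edge splittings. The number of times a conjugacy class crosses an edge depends only on the dual splitting. Suppose that a homotopy equivalence of graphs is a homeomorphism over neighborhoods of certain nonvertex points. Then the splittings dual to these points and to their preimages agree, since the induced map of dual trees is bijective on edges.

\section{Unfolding toward a free factor}\label{sec:unfold}

The first lemma produces graphs of controlled size near a given $G\in\X$.

\begin{lemma}[Unfolding]\label{lem:unfold}
Let $A$ be a factor and $G\in\X$.
\begin{enumerate}
\item There is $H\in\X$ with $d(H,G)\le\log(\vol(A|G)+2)$ such that the image of $A|H$ misses an edge of $H$.
\item Let $p$ and $q$ be immersed paths in $G$ that lift to $A|G$ and have no common subpath of length $4$, in either orientation. Then there are a connected graph $Y$ of volume at most $24r$ and a $1$--Lipschitz map $Y\to G$, whose image on $\pi_1$ is a factor, such that $p$ or $q$ lifts to $Y$.
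\end{enumerate}
\end{lemma}

\begin{proof}
Attach loops to $A|G$ representing a basis of a complementary factor. Give the resulting graph $\Gamma_0$ the subdivision and metric pulled back from $G$. Factor $\Gamma_0\to G$ into Stallings folds $\Gamma_0\to\dots\to\Gamma_n=G$ \cite{Sta}. Each fold is a homotopy equivalence identifying two edges of length at most $1$. The graph $A|G$ immerses in each $\Gamma_j$, so its image $Z_j$ is a connected core subgraph. Moreover $\vol Z_{j+1}\ge\vol Z_j-1$.

(1) If $Z_n\ne G$, take $H=G$. Otherwise there is $j$ such that $Z_{j+1}$ has rank $r$ and $Z_j$ does not. Let $e_1,e_2$ be the edges folded at this step. The fold is not injective on $Z_j$, so $Z_j$ contains the two vertices being identified. Hence $Z_j\cup e_1\cup e_2$ is connected, and the fold maps it by a homotopy equivalence onto a subgraph containing $Z_{j+1}$. Its core is therefore a marked graph of rank $r$ and volume at most $\vol(A|G)+2$ that properly contains $Z_j$. Rescale this core to obtain $H$.

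(2) If $\vol(A|G)\le12r$, take $Y=A|G$. Otherwise some $Z=Z_j$ has volume in $(12r-1,12r]$. Both paths lift to $Z$, so if $Z$ has rank less than $r$ we take $Y=Z$. If it has rank $r$, then, ignoring the subdivision, it has an edge $E$ of length greater than $4$. One of the two lifted paths does not fully cross $E$. Being immersed, this path meets $E$ only in an initial and a terminal segment. It therefore lifts to a graph $Y$ consisting of a component of $Z\setminus E$ with at most two copies of $E$ attached, each by one end. This $Y$ has the required properties.
\end{proof}

\section{Small intervals and progress}\label{sec:progress}

Call $[c,b]\subset\I$ a \define{folding interval} if $b-c$ is an integer and some conjugacy class that crosses every edge of $G_c$ is stretched by $e^{b-c}$ from $G_c$ to $G_b$.

\begin{lemma}[Reduction to folding]\label{lem:reduce}
Every compact interval $[a,b]\subset\I$ contains a folding interval $[c,b]$ with $\N(a,c)$ bounded.
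\end{lemma}

\begin{proof}
Let $\beta$ realize $d(G_a,G_b)$ in \eqref{eq:cand}, and let $\Delta_t\subset G_t$ be the subgraph that it crosses. Since $\beta$ is maximally stretched between any two times $s<t$ in $[a,b]$, an optimal map sends $\Delta_s$ onto $\Delta_t$. The groups $\pi_1\Delta_t$ thus form an increasing family of free factors, which takes at most $r$ values. The times at which it equals a given proper factor form an interval with small closure. At the remaining times $\Delta_t=G_t$. Let $c$ be the earliest such time with $b-c$ an integer, or $c=b$ if there is none.
\end{proof}

For now we work in a folding interval, translated to be $[0,m]$, and consider only integer times. Let $T_i$ be the universal cover of $G_i$ and $T_i^A$ the minimal subtree of a factor $A$. Choose optimal maps $G_i\to G_{i+1}$. We write $f$ for any composition of these, or for a lift of one.

A segment of $T_i$ is \define{legal} if $f\colon T_i\to T_m$ restricts on it to a homothety of ratio $e^{m-i}$. This is a local condition, so it also makes sense for immersed paths in $G_i$ and its covers. Images of legal segments are legal. All edges of all the $G_i$ are legal, because they are crossed by a maximally stretched loop. A segment is \define{illegal} if it contains no legal segment of length $4$. An edge of $A|G_i$ is \define{expanding} if it contains an embedded legal arc of length $4$.

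\begin{lemma}[Legal segments grow]\label{lem:grow}
Let $i<j$ and $\lambda=e^{j-i}$.
\begin{enumerate}
\item Let $\sigma\subset T_i$ be legal of length greater than $2$, and let $\sigma^\circ$ be the open segment left by removing length $1$ from each end. If $\sigma\subset[x,y]$, then $f(\sigma^\circ)\subset[f(x),f(y)]$. If $\sigma\subset T_i^A$, then $f(\sigma^\circ)\subset T_j^A$.
\item The splitting of $A$ dual to a set of expanding edges of $A|G_i$ is also dual to a set of expanding edges of $A|G_j$, each of length at least $2\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By bounded cancellation, $f([x,y])$ lies within $\lambda$ of $[f(x),f(y)]$. Applying this to long segments of axes shows that $f(T_i^A)$ lies within $\lambda$ of $T_j^A$. This gives (1).

For (2), let $h\colon T_i^A\to T_j^A$ be $f$ followed by the nearest point retraction. It is $A$--equivariant and therefore onto. Let $\sigma$ be a lift of an embedded legal arc of length $4$ in an edge of $A|G_i$, and let $x\in\sigma^\circ$. We claim that $x$ is the only preimage of $h(x)=f(x)$. No other point of $\sigma$ is a preimage, by (1). If $x'\in T_i^A\setminus\sigma$, then $[x,x']$ contains an endpoint $z$ of $\sigma$, and $f(z)$ is at distance greater than $\lambda$ from $f(x)$. By bounded cancellation, $[f(x),f(x')]$ then begins with a nondegenerate segment of $f(\sigma^\circ)\subset T_j^A$. Hence $h(x')\ne h(x)$.

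Since $T_i^A\setminus\{x\}$ has two components, $h(x)$ is not a branch point of $T_j^A$. Thus $f(\sigma^\circ)$ projects to an embedded legal arc of length $2\lambda>4$ in an edge of $A|G_j$, and over this arc the map $A|G_i\to A|G_j$ is a homeomorphism. This proves (2).
\end{proof}

A path in $G_u$, not necessarily immersed, is \define{$L$--clean at time $j\ge u$} if the image in $T_j$ of a lift of the path contains no illegal segment of length $L$. Legal paths are $4$--clean at all later times.

\begin{lemma}[Illegal arcs are short]\label{lem:clean}
Let $Y\to G_u$ be a map from a finite connected graph whose image on $\pi_1$ is a factor $B$. Suppose that $Y$ is a union of $n$ paths whose images are $L$--clean at time $j$.
\begin{enumerate}
\item Every nonexpanding edge of $B|G_j$ has length at most $4rnL$.
\item If $L'>4rnL$ and the image of some path in $Y$ is not $L'$--clean at time $j$, then $B$ has a nontrivial element of length at most $L'$ in $G_j$.
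\end{enumerate}
\end{lemma}

\begin{proof}
Lift $Y$ to the $B$--cover of $G_j$. Its image contains the core $B|G_j$. We show that every embedded illegal arc $E$ in the image has length at most $4rnL$. This gives (1) at once. It also gives (2), because an illegal immersed path of length $L'$ in the image must then contain a closed subpath.

Cut $E$ at the branch points of the core and at the points where it leaves the core. If $E$ misses the core, cut it instead at its point nearest the core. This gives at most $2r$ subarcs $E'$, and everything attached to an interior point of such an $E'$ is a tree hanging from that point. Consider one of the $n$ paths. Each of its visits to the interior of $E'$ together with these trees covers a subinterval of $E'$. By cleanness this subinterval has length at most $L$. Unless the visit is the entire path, the subinterval reaches an endpoint of $E'$. So each path covers length at most $2L$ in $E'$, and $E'$ has length at most $2nL$.
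\end{proof}

Set
\[
L_0=49r^2>4r\cdot3r\cdot4,\qquad L_1=2\cdot10^4r^4>4r\cdot96r\cdot L_0 .
\]
Note that $3rL_1\le V/e$.

\begin{lemma}[Persistence]\label{lem:persist}
Suppose that a factor $B$ has a nontrivial element $c$ with $\ell(c|G_k)\le L_1$, and that the nonexpanding edges of $B|G_j$ have length at most $L_1$ for all $u\le j\le k$. Then $\N(u,k)$ is bounded.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:grow}(2), $c$ crosses no expanding edge of $B|G_j$ when $j<k-\log L_1$. By the same lemma the number of expanding edges is nondecreasing in $j$. It is at most $3r$, and while it stays constant so does the splitting of $B$ dual to these edges. On each such stretch, the vertex group containing $c$ is a fixed factor. It is represented by a subgraph of nonexpanding edges, so it has volume at most $3rL_1$. Each stretch is therefore small, and the rest of $[u,k]$ is covered by boundedly many unit intervals.
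\end{proof}

We come to the main step in the proof of Theorem~\ref{th:distance}.

\begin{proposition}[Legal and illegal]\label{prop:key}
Let $A$ be a factor and $i<k$. If $T_i^A$ contains a legal segment of length $4$ and $T_k^A$ contains an illegal segment of length $L_1$, then $\N(i,k)$ is bounded.
\end{proposition}

\begin{proof}
We may increase $i$ by a bounded amount, since there is nothing to prove if $k-i$ is bounded. By Lemma~\ref{lem:grow}(1) we may then assume that $T_i$ contains a legal edge path $p$ with $(144r^2+1)(6r+1)$ edges whose image $p_u$ lies in $T_u^A$ for every $u\ge i$.

\begin{claim}
There is a bounded $N\ge1$ such that, for each $i\le u<k$, either $\N(i,u)\le N$ or $\N(u,k)\le N$.
\end{claim}

The proposition follows from this. Indeed, take the largest $u\le k$ with $\N(i,u)\le N$, and apply the claim to $u+1$ if $u+1<k$.

To prove the claim, recall that $f(T_u^A)\supset T_k^A$. So there is a segment $q_u\subset T_u^A$ whose endpoints map to those of the given illegal segment. By Lemma~\ref{lem:grow}(1), $q_u$ is illegal. Apply Lemma~\ref{lem:unfold}(2) to the projections of $p_u$ and $q_u$. We obtain $g\colon Y\to G_u$ with $\vol Y\le24r$, whose image on $\pi_1$ is a factor $B$.

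\emph{Case 1: $p_u$ lifts to $Y$.} We first find a legal loop $c$ in $G_i$ that lies in a factor of volume at most $24r$ in $G_u$. Since $\vol G_u=1$, there is a point $y\in G_u$ with at most $24r$ preimages in $Y$. We may take it to be neither a vertex nor the image of a vertex of $G_i$. In each edge of $G_i$ whose image contains $y$, mark one preimage of $y$.

If $p$ passes some marked point more than $24r$ times in the same direction, then two of these passages lift to the same point of $Y$. The part of $p$ between them is a legal loop $c$ that is conjugate into $B$. Otherwise $p$ crosses marked edges at most $144r^2$ times, so it has $6r$ consecutive unmarked edges. These include a repeated oriented edge, which gives a legal loop $c$ whose image misses $y$. In this event we replace $B$ by the fundamental group of the component of $G_u\setminus\{y\}$ containing the image of $c$.

In both events $\vol(B|G_u)\le24r$. By Lemma~\ref{lem:grow}(2), $B|G_j$ has no expanding edge for $i\le j<u-\log(12r)$. The subgraph $\Delta_j\subset B|G_j$ crossed by $c$ consists of legal edges, so it has volume at most $12r$ at these times. As $c$ is legal, $f$ maps $\Delta_j$ onto $\Delta_{j+1}$. The factors $\pi_1\Delta_j$ therefore increase and take fewer than $r$ values. It follows that $\N(i,u)$ is bounded.

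\emph{Case 2: $q_u$ lifts to $Y$.} Let $l$ be the last time in $[u,k]$ at which some path of length at most $1/2$ in $G_u$ fails to be $L_0$--clean. Put $l=u$ if there is no such time.

Suppose $l>u$. The path that fails at time $l$ misses an open arc in an edge of $G_u$. Let $Y'$ be the component of the complement of this arc that contains the path. Then $\pi_1Y'$ is a factor, and $Y'$ is a union of at most $3r$ legal paths. By Lemma~\ref{lem:clean}, this factor satisfies the hypotheses of Lemma~\ref{lem:persist} on $[u,l]$. So $\N(u,l)$ is bounded.

Suppose $l<k$. The graph $Y$ is covered by a closed path of length at most $48r$, and hence by $96r$ paths of length at most $1/2$. Their images are $L_0$--clean at all times in $[l+1,k]$. On the other hand $q_u$ is not $L_1$--clean at time $k$. By Lemma~\ref{lem:clean}, $B$ satisfies the hypotheses of Lemma~\ref{lem:persist} on $[l+1,k]$. So $\N(l+1,k)$ is bounded. Together these bounds control $\N(u,k)$.
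\end{proof}

Following \cite{BF1}, let $\lt(A)$ be the first $i\in\{0,\dots,m\}$ for which $T_i^A$ contains a legal segment of length $4$. It exists because all segments of $T_m$ are legal. By Lemma~\ref{lem:grow}(1), $T_j^A$ contains such a segment for every $j\ge\lt(A)$.

\begin{lemma}[The left projection]\label{lem:left}
For all factors $A,A'$ and all $i\in\{0,\dots,m\}$,
\[
\N(\lt A,\lt A')\lesssim1+d_\F(A,A'),\qquad \N(\lt A,i)\lesssim1+d_\F(A,G_i).
\]
\end{lemma}

\begin{proof}
If $A<A'$, then $\lt A'\le\lt A$. At any time $k<\lt A$, the infinite tree $T_k^A\subset T_k^{A'}$ has only illegal segments. So Proposition~\ref{prop:key}, applied to $A'$, bounds $\N(\lt A',\lt A)$. Summing along a path in $\F$ gives the first inequality.

For the second, choose a legal candidate $\beta$ and an embedded loop $\alpha$ in $G_i$. Both are boundedly close to $G_i$ in $\F$, and $\lt\langle\beta\rangle\le i$. If $\lt A\ge i$, apply the first inequality to $A$ and $\langle\beta\rangle$. If $\lt A<i$, apply it to $A$ and $\langle\alpha\rangle$. It then remains to cover $[\lt\langle\alpha\rangle,i]$ when $\lt\langle\alpha\rangle<i$. For $\lt\langle\alpha\rangle\le j<i$ we have $\ell(\alpha|G_j)\le4$. Otherwise the circle $\langle\alpha\rangle|G_j$ would be expanding, and $\ell(\alpha|G_i)$ would exceed $1$. So this interval is small.
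\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:distance}]
If $\vol(A|G)\le V$, then an embedded circle in $A|G$ is a primitive element of $A$ of length at most $V$ in $G$. By \eqref{eq:lip}, $d_\F(A,G)$ is bounded. Small intervals therefore have bounded image in $\F$, which gives the upper bound on $d_\F$.

For the lower bound, let $s<t$ and take the folding interval $[c,t]$ of Lemma~\ref{lem:reduce}. Then $\N(s,c)$ is bounded, and so is $d_\F(G_s,G_c)$. Apply the second inequality of Lemma~\ref{lem:left} to a factor $A\in\pi_\F(G_c)$, at both ends of the folding interval. This gives $\N(c,t)\lesssim1+d_\F(G_c,G_t)$, and the theorem follows.
\end{proof}

\section{From progress to contraction}\label{sec:contract}

\begin{proposition}[Linear contraction]\label{prop:contract}
Suppose that $w=1+W(\gamma)$ is finite. Then $P(H)\neq\emptyset$ for every $H\in\X$, and
\begin{equation}\label{eq:Plip}
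\diam(P(H)\cup P(H'))\lesssim w\,(1+d_\F(H,H'))\qquad\text{for all }H,H'\in\X .
\end{equation}
Moreover $D_\infty(\gamma)\lesssim w$.
\end{proposition}

\begin{proof}
We have $|s-t|\le w\,\N(s,t)$. By Theorem~\ref{th:distance} and \eqref{eq:lip}, the function $t\mapsto d(H,G_t)$ is therefore proper. So $P(H)$ is nonempty and compact. Given two points of $\X$, we may restrict $\gamma$ to a compact interval $[a,b]$ containing their closest times. After a translation, Lemma~\ref{lem:reduce} gives a folding interval $[0,m]$ with $m=b$ and $\N(a,0)$ bounded.

For any $H\in\X$ put $\Lambda(H)=\{\lt A: d_\F(A,H)\le25\}$. Lemma~\ref{lem:left} gives
\begin{equation}\label{eq:Lambda}
\diam(\Lambda(H)\cup\Lambda(H'))\lesssim w\,(1+d_\F(H,H')),\qquad
\diam(\Lambda(G_t)\cup\{t\})\lesssim w .
\end{equation}
The second estimate holds for all $t\in[a,b]$, since $\N(t,i)$ is bounded for some $i\in\{0,\dots,m\}$. By Proposition~\ref{prop:key}, there is a bounded $C_1$ such that $T_k^A$ has no illegal segment of length $L_1$ when $k>\lt A+C_1w$.

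\begin{claim}
Suppose that one of the sets $\Lambda(H),\Lambda(H')$ lies below $k-C_1w$ and the other lies above $k$, where $k$ is an integer. Then $d(H,G_k)\le d(H,H')+\log(2L_1)$.
\end{claim}

Let $z$ be a candidate of $H$, and let $A$ be a factor with $d_\F(A,H')\le25$. Of the trees $T_k^{\langle z\rangle}$ and $T_k^A$, one has only illegal segments and the other has no illegal segment of length $L_1$. So the axis of $z$ meets each translate of $T_k^A$ in length less than $L_1$. In particular $z$ is not conjugate into $A$.

Some edge $e$ of $H'$ is crossed $n\le\ell(z|H')$ times by $z$, and $n\ge1$ by the last remark. Suppose first that $e$ is nonseparating, so that $\free=A*\langle x\rangle$ with $A=\pi_1(H'\setminus e)$. After conjugation, $z=a_1x^{\pm1}\cdots a_nx^{\pm1}$ with $a_i\in A$. Choose a primitive $a\in A$ and a point $o$ on its axis in $T_k$. Then $[o,zo]$ is covered by $2n$ translates of $T_k^A$ and $T_k^{\langle a,x\rangle}$. The group $\langle a,x\rangle$ is a factor because $r\ge3$, and it is within distance $2$ of $A$.

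If $e$ separates, write $\free=A_1*A_2$ accordingly, and choose primitive elements $a_i\in A_i$ with points $o_i$ on their axes. Now $z$ is an alternating product with $n$ syllables, and $[o_1,zo_1]$ is covered by $2n$ translates of the minimal subtrees of $A_1$, $A_2$ and $\langle a_1,a_2\rangle$. In either case these translates cover a fundamental domain of the axis of $z$. Hence $\ell(z|G_k)\le2nL_1\le2L_1\ell(z|H')$, and the claim follows from \eqref{eq:cand}.

Now suppose $d(H,H')\le d(H,\gamma)$. We show that
\begin{equation}\label{eq:ball}
\diam(\Lambda(H)\cup\Lambda(H'))\lesssim w .
\end{equation}
Put $\theta=1+\log(2L_1)$. If $d(H,H')\le\theta$, use \eqref{eq:lip} and \eqref{eq:Lambda}. Otherwise choose $H''$ on a geodesic from $H$ to $H'$ with $d(H'',H')=\theta$. If the claim applied to $H$ and $H''$, we would get $d(H,\gamma)\le d(H,H')-1$, which is false. So $\Lambda(H)$ and $\Lambda(H'')$ are within a bounded multiple of $w$ of each other. The same holds for $\Lambda(H'')$ and $\Lambda(H')$ by \eqref{eq:Lambda}. This proves \eqref{eq:ball}.

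Taking $H'=G_t$ with $t\in P(H)$ shows that $\diam(\Lambda(H)\cup P(H))\lesssim w$ for every $H$. We may therefore replace $\Lambda$ by $P$ in \eqref{eq:Lambda} and \eqref{eq:ball}, which proves the proposition.
\end{proof}

\section{Moving in the thin part}\label{sec:thin}

For a set $\cS$ of one-edge free splittings, let $\ell(\cS|G)$ be the total length of the edges of $G$ dual to members of $\cS$.

\begin{lemma}[Volume inequality]\label{lem:volume}
If there is a $1$--Lipschitz difference of markings $\Gamma\to\Gamma'$ between marked core graphs of arbitrary volume, then
\[
\ell(\cS|\Gamma')\ge\ell(\cS|\Gamma)-2(\vol\Gamma-\vol\Gamma').
\]
Consequently, for $H,G\in\X$,
\begin{equation}\label{eq:calib}
d(H,G)\ge\log\frac{2-\ell(\cS|G)}{2-\ell(\cS|H)} .
\end{equation}
If $d(H,G)<\log2$, then some edges of $H$ and $G$ are dual to the same splitting.
\end{lemma}

\begin{proof}
The map is onto, and we may take it to be linear on edges. Let $\Delta\subset\Gamma$ be the union of the edges dual to members of $\cS$. Let $U\subset\Gamma'$ be the set of points that have exactly one preimage, this preimage being in $\Delta$. Apart from finitely many points, $U$ lies in edges dual to members of $\cS$. Every point outside $U$ has a preimage outside $\Delta$ or two preimages in $\Delta$. Therefore
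\[
\vol\Gamma'\le\vol U+(\vol\Gamma-\vol\Delta)+\tfrac12(\vol\Delta-\vol U),
\]
which gives the first inequality. For \eqref{eq:calib}, let $\Gamma$ be $H$ scaled by $e^{d(H,G)}$. For the last assertion, let $\cS$ consist of the splittings dual to the edges of $H$.
\end{proof}

For a conjugacy class $\alpha$, let $\odd(\alpha|G)$ be the total length of the edges that $\alpha$ crosses an odd number of times. This equals $\ell(\cS|G)$ for a set $\cS$ depending only on $\alpha$. These edges form the cycle representing $\alpha$ in $H_1(G;\mathbb Z/2)$. If $\alpha$ is primitive the cycle is nonempty, so
\[
\sys(G)\le\odd(\alpha|G)\le\ell(\alpha|G).
\]
Put $c(G)=-\log(1-\sys(G)/2)$, and note that $c(G)\le\log(3/2)$.

\begin{lemma}[Zipping and unzipping]\label{lem:zip}
Let $G\in\X$.
\begin{enumerate}
\item There is a continuous path $Z_\sigma$, $0\le\sigma<1$, with $Z_0=G$ and $d(G,Z_\sigma)\le c(G)$, such that $\sys(Z_\sigma)\to0$ as $\sigma\to1$.
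\item Let $\alpha$ be primitive and $x=\odd(\alpha|G)$. There is a continuous path $U_\sigma$, $0\le\sigma\le1-x$, with $U_0=G$ and $d(U_\sigma,G)<\log2$, that has the following property. If $G'\in\X$ and $x'=\odd(\alpha|G')<x$, then
\[
d(U_\sigma,G')>d(U_\sigma,G)\ \text{ for all }\sigma,\qquad d(U_{1-x},G')\ge\log(2-x').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a shortest loop, of length $y$, based at a vertex of valence at least three. Fold together its initial and terminal segments of length $\sigma y/2$. The quotient is a core graph of volume $1-\sigma y/2$, in which the loop has length $(1-\sigma)y$. Rescale it to obtain $Z_\sigma$.

(2) Let $\Delta$ be the mod $2$ cycle of $\alpha$. If $\Delta\ne G$, choose an oriented edge $e$ outside $\Delta$ that begins at a vertex $v\in\Delta$. Replace an initial segment of $e$ by two copies of it, which begin at two copies of $v$ and end at the same point. Attach one direction of $\Delta$ at $v$ to the first copy of $v$, and all the remaining directions to the second. Folding the two segments together is a $1$--Lipschitz homotopy equivalence to $G$. The new cycle of $\alpha$ consists of $\Delta$ and both segments.

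Let the segment grow until it is all of $e$, and then repeat with each remaining edge outside the cycle. When a total length $\sigma$ has been doubled, the volume is $1+\sigma$ and the cycle has length $x+2\sigma$. The rescaled graph $U_\sigma$ thus satisfies
\[
d(U_\sigma,G)\le\log(1+\sigma),\qquad 2-\odd(\alpha|U_\sigma)=\frac{2-x}{1+\sigma}.
\]
By \eqref{eq:calib}, $d(U_\sigma,G')\ge\log(1+\sigma)+\log\frac{2-x'}{2-x}$. Both assertions follow.
\end{proof}

The next lemma says that, within distance $c(G)$ of $G$, large asymmetry can only come from a drop in the systole.

\begin{lemma}[Asymmetry at the scale of the systole]\label{lem:asym}
If $d(G,G')\le c(G)$, then
\[
d(G',G)\lesssim1+\log\Big(1+\frac{\sys G}{\sys G'}\Big).
\]
\end{lemma}

\begin{proof}
Write $y=\sys G$, $y'=\sys G'$ and $\delta=1-e^{-d(G,G')}\le y/2$. Rescale the points of a geodesic from $G$ to $G'$ to obtain graphs $\Gamma_\tau$ of volume $1-\tau$, for $0\le\tau\le\delta$, with $1$--Lipschitz maps $\Gamma_\tau\to\Gamma_{\tau'}$ whenever $\tau<\tau'$. Apply Lemma~\ref{lem:volume} to $\odd(\alpha|\cdot)$, where $\alpha$ is a shortest loop of $\Gamma_\tau$. This gives $\sys\Gamma_\tau\ge y-2\tau\ge2(\delta-\tau)$. Also $\sys\Gamma_\tau\ge\sys\Gamma_\delta\ge y'/2$. Hence
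\[
\sys\Gamma_\tau\ge h(\tau):=\delta-\tau+y'/4 .
\]

Let $s=\sys\Gamma_\tau$ and $\tau<\tau'\le\tau+s/(12r)$. Call an edge of $\Gamma_\tau$ long if its length is at least $s/(3r)$. The other edges have total length less than $s$ and so form a forest. Long edges therefore account for at least $1/(3r+1)$ of the length of any immersed loop. By Lemma~\ref{lem:volume}, the splitting dual to a long edge is dual to an edge of $\Gamma_{\tau'}$ of at least half the length. So from $\Gamma_\tau$ to $\Gamma_{\tau'}$ no loop shrinks by a factor greater than $6r+2$.

A step of size $h(\tau)/(12r)$ multiplies $h$ by $1-1/(12r)$. We therefore get from $0$ to $\delta$ in at most $1+12r\log(1+2y/y')$ steps. The lemma follows from \eqref{eq:cand}.
\end{proof}

\section{Contraction near the geodesic}\label{sec:local}

Throughout this section we assume that $D=\max\{1,D_R(\gamma)\}$ is finite. The first lemma is a local version of \cite[Lemma 3.3]{DT2}.

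\begin{lemma}[Projections do not jump]\label{lem:jump}
If $d(H,\gamma)\le R$, then $\diam(P(H)\cup P(H'))\le D$ for all $H'$ in a neighborhood of $H$. Consequently, suppose that $H_\tau$ is a continuous path with $d(H_\tau,\gamma)\le R$, and that the sets $P(H_\tau)$ miss a compact interval of length at least $D$. Then they all lie on the same side of it.
\end{lemma}

\begin{proof}
If $d(H,\gamma)>0$, the first assertion holds by the definition of $D_R$. Otherwise $H=G_u$ for some $u$. If $H_k\to H$ and $t_k\in P(H_k)$, then $d(G_u,G_{t_k})\le\dsym(H,H_k)\to0$. So $G_{t_k}\to G_u$, and hence $t_k\to u$. For the second assertion, note that the side is well defined and locally constant in $\tau$.
\end{proof}

For a compact interval $J\subset\I$, let $P_J(H)$ be the image of $P(H)$ under the nearest point retraction $\I\to J$. The next lemma lets us use a ball that avoids $\gamma(J)$ even if it meets other parts of $\gamma$.

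\begin{lemma}[Barriers]\label{lem:barrier}
Suppose that $d(H,\gamma)\le R$ and $d(H,H')\le\min\{R,d(H,\gamma(J))\}$. Then $P(H')\ne\emptyset$ and $\diam(P_J(H)\cup P_J(H'))\le2D$.
\end{lemma}

\begin{proof}
Let $H_\tau$ be a geodesic from $H=H_0$ to $H'$, and let $\tau_0$ be the first time at which $d(H_\tau,H')\le d(H_\tau,\gamma)$. If $\tau_0=0$ we are done. Otherwise, for $\tau<\tau_0$,
\[
d(H_\tau,\gamma)<d(H_\tau,H')=d(H,H')-\tau\le\min\{R,d(H_\tau,\gamma(J))\}.
\]
So $P(H_\tau)$ misses $J$ for $\tau<\tau_0$, and $d(H_{\tau_0},\gamma)\le R$. Contraction at $H_{\tau_0}$ shows that $P(H')$ is nonempty and within $D$ of $P(H_{\tau_0})$. We may assume $|J|\ge D$. Then Lemma~\ref{lem:jump} shows that $P_J(H_\tau)$ is one fixed endpoint of $J$ for all $\tau<\tau_0$, and that $P_J(H_{\tau_0})$ is within $D$ of this endpoint.
\end{proof}

The following lemma takes the place of the nondegeneracy hypothesis.

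\begin{lemma}[Escape]\label{lem:escape}
There is a bounded $C_0$ with the following property. If $[t-C_0D,t]\subset\I$, then there are $H\in\X$ and a compact interval $J'\subset[t-C_0D,t)$ of length $3D$ such that
\[
d(H,G_t)<\log2,\qquad d(H,\gamma(J'))\ge c(H),\qquad P(H)\text{ lies to the right of }J'.
\]
\end{lemma}

\begin{proof}
Choose $T\ge3D+1$, with $T\lesssim D$, that exceeds the bound of Lemma~\ref{lem:asym} whenever the ratio of systoles there is at most $e^{3D+1}$. Choose $C_0$ with $T+3D\le C_0D$. Put $y=\sys G_t$ and $J_1=[t-T-3D,t-T]$.

Suppose first that $\sys G_v\ge e^{-3D-1}y$ for all $v\in J_1$. Since $d(G_v,G_t)\ge T$, Lemma~\ref{lem:asym} forces $d(G_t,G_v)>c(G_t)$. We take $H=G_t$ and $J'=J_1$.

Otherwise there are $v\in J_1$ and an embedded loop $\alpha$ of $G_v$ of length less than $e^{-3D-1}y$. Put $J'=[v,v+3D]$. For $u\in J'$ we have $\odd(\alpha|G_u)\le\ell(\alpha|G_u)\le y/e$. This is less than $\odd(\alpha|G_t)$ and less than $1/2$. Let $U_\sigma$ be the path of Lemma~\ref{lem:zip}(2) for $G_t$ and $\alpha$, and let $H$ be its endpoint. Each $U_\sigma$ is strictly closer to $G_t$ than to any point of $\gamma(J')$, so $P(U_\sigma)$ misses $J'$. Since $P(U_0)=\{t\}$, Lemma~\ref{lem:jump} shows that $P(H)$ lies to the right of $J'$. Finally, $d(H,\gamma(J'))\ge\log(3/2)\ge c(H)$.
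\end{proof}

\begin{proposition}[Small intervals are short]\label{prop:local}
We have $W(\gamma)\lesssim D$.
\end{proposition}

\begin{proof}
Let $J=[a,b]$ be a small interval, and let $B$ be a factor with $\vol(B|G_t)\le V$ for $t\in J$. For nonempty subsets of $J$ we write $X\approx X'$ if $\diam(X\cup X')\lesssim D$.

For a one-edge splitting $S$, write $H_k\to S$ if $\ell(z|H_k)$ tends to the number of times $z$ crosses the edge of $S$, for every conjugacy class $z$. Such sequences are obtained by shrinking all other edges in a graph with an edge dual to $S$. Let $P_J(S)$ be the set of all limits of sequences $t_k\in P_J(H_k)$ with $H_k\to S$.

Call $H$ \define{admissible} if $d(H,\gamma)\le R$ and $d(H,\gamma(J))\ge\log(3r)$. If $S$ is dual to an edge of $H$ of length greater than $1/(3r)$ and $H_k\to S$, then \eqref{eq:cand} gives $d(H,H_k)<\log(3r)$ for large $k$. If $H$ is also admissible, Lemma~\ref{lem:barrier} shows that $P(H_k)\ne\emptyset$ for large $k$ and that
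\begin{equation}\label{eq:ideal}
P_J(S)\approx P_J(H).
\end{equation}
For $G$ with $d(G,\gamma)\le\log(V+2)$, let $Q(G)$ be the union of the sets $P_J(S)$ over the splittings $S$ dual to edges of $G$.

\emph{Step 1: $Q(G)$ is nonempty and $\diam Q(G)\lesssim D$.} Let $e,e'$ be distinct edges of $G$. Divide all edge lengths by $3$, and then add $1/3$ to each of $e$ and $e'$. The distance from this graph to $\gamma$ is at most $\log(3V+6)\le R$. If it is not admissible, continuously shrink the other edges toward zero, adding the lost length to $e$. Since $r\ge3$, the other edges contain a circle, so the distance to the compact set $\gamma(J)$ tends to infinity. Stop when it equals $\log(3r)$. In either case we have an admissible graph in which $e$ and $e'$ have length at least $1/3$. Now apply \eqref{eq:ideal} to both edges.

By Step 1 and the last assertion of Lemma~\ref{lem:volume},
\begin{equation}\label{eq:Q}
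Q(G)\approx Q(G')\quad\text{whenever both are defined and }d(G,G')<\log2 .
\end{equation}

\emph{Step 2: $Q(G_t)\approx\{t\}$ for $t\in J$.} For the upper bound we may assume that $J''=[t+\log(3r),b]$ is nonempty. Let $S$ be dual to a longest edge of $G_t$, and let $H_k\to S$. Since $d(G_t,\gamma(J''))=\log(3r)$, Lemma~\ref{lem:barrier} applies to $J''$, $G_t$ and $H_k$ for large $k$. It shows that $P_J(S)$ lies at or below $t+\log(3r)+2D$.

For the lower bound we may assume $t-C_0D\ge a$. Take $H$ and $J'$ from Lemma~\ref{lem:escape}, and let $Z_\sigma$ be the path of Lemma~\ref{lem:zip}(1) starting at $H$. The distance $d(Z_\sigma,\gamma(J))$ is initially less than $\log2$ and tends to infinity. So it equals $\log(3r)$ at some $Z=Z_\sigma$, and $Z$ is admissible. We have $d(H,Z)\le c(H)\le d(H,\gamma(J'))$, and $P_{J'}(H)$ is the right endpoint of $J'$. As $|J'|=3D$, Lemma~\ref{lem:barrier} shows that $P(Z)$ lies to the right of the left endpoint of $J'$. Hence $P_J(Z)$ lies above $t-C_0D$. Finally, \eqref{eq:ideal} and \eqref{eq:Q} give
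\[
P_J(Z)\approx Q(Z)\approx Q(H)\approx Q(G_t).
\]

\emph{Step 3: conclusion.} Fix a primitive $\alpha\in B$, and let $u\in J$ minimize $\ell(\alpha|G_u)$ over $J$. Let $t\in J$. By Lemma~\ref{lem:unfold}(1), there is $H$ with $d(H,G_t)\le\log(V+2)$ in which $\alpha$ misses an edge. Let $S$ be the splitting dual to this edge. Subdivide a geodesic from $H$ to $G_t$ into boundedly many pieces of length less than $\log2$. Then \eqref{eq:Q} and Step 2 give $P_J(S)\approx\{t\}$.

The element $\alpha$ is primitive in a vertex group of $S$. So there is a marked graph having an edge dual to $S$ and an embedded circle, not containing this edge, that represents $\alpha$. Choose metrics $H_k\to S$ on this graph. Every candidate other than $\alpha^{\pm1}$ crosses an edge outside the circle. Since $J$ is compact, we may therefore make the circle so short in $H_k$ that
\[
d(H_k,G_v)=\log\ell(\alpha|G_v)-\log\ell(\alpha|H_k)\qquad\text{for all }v\in J .
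\]
For large $k$ the set $P_J(H_k)$ is nonempty and lies within $C_2D$ of $t$, where $C_2$ is bounded. Suppose $t$ is farther than $C_2D$ from both ends of $J$. Then $P(H_k)\subset J$, and the displayed formula shows that $u\in P(H_k)$. So $|t-u|\le C_2D$. Every point of $J$ is thus within $C_2D$ of $a$, $b$ or $u$, and $|J|\le4C_2D$.
\end{proof}

\section{Characterizing contraction}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Propositions~\ref{prop:contract} and~\ref{prop:local} give
\[
1+D_R\le1+D_\infty\lesssim1+W\lesssim1+D_R .
\]
By Theorem~\ref{th:distance}, $t-s\le W\cdot\N(s,t)\lesssim W\cdot(1+d_\F(G_s,G_t))$, so $K\lesssim W$. The same theorem bounds $d_\F(G_s,G_t)$ when $[s,t]$ is small, so $W\lesssim K$.
\end{proof}

A loop of length less than $e^{-W-1}$ would keep length less than $1$ for a time $W+1$. Hence
\begin{equation}\label{eq:thick}
\sys G_t\ge e^{-W-1}\qquad\text{whenever }[t,t+W+1]\subset\I .
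\end{equation}
If $W<\infty$, the remaining times lie in a compact interval, so $\gamma$ is $\epsilon$--thick for some $\epsilon>0$. By Remark~\ref{rem:time} and Theorem~\ref{th:main}, we conclude that \emph{$\gamma$ is strongly contracting if and only if $W(\gamma)<\infty$}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In (1) we have $D_R\le D$, and in (2) we have $D_R\le\kappa(R)$. All the assertions except the thickness bound now follow from Theorem~\ref{th:main} and the preceding paragraph.

For thickness, $W\lesssim D+1$, so we may assume $|\I|\ge W+1$. By \eqref{eq:thick}, a nonempty initial portion of $\gamma$ is $e^{-W-1}$--thick. We now quote \cite[Lemma 7.4]{DT2}: if a $D$--strongly contracting geodesic is $\epsilon_0$--thick on $\I\cap(-\infty,b]$ for some $b\in\I$, then it is $\tfrac12\epsilon_0e^{-4D\mathsf L}$--thick on all of $\I$, where $\mathsf L\le260$. This gives the stated bound.
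\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Let $G_t$, $t\ge0$, be a ray in an axis of a fully irreducible automorphism. It is thick and makes definite progress in $\F$ \cite{BF1}. Some candidate of $G_0$ is maximally stretched along the whole ray, and it crosses a proper subgraph $\Delta$. For $-n\le t\le0$, define $G_t$ by scaling $\Delta$ by $e^t$ and scaling the other edges by a common factor to keep volume $1$. This extends the ray to a geodesic on $[-n,\infty)$ with $n\le W\le n+O(1)$. Backward distances along it satisfy $d(G_t,G_s)=O(1+t-s)$, uniformly in $n$. By Theorem~\ref{th:main} it is $D$--strongly contracting with $D=O(n)$. On the other hand $\sys G_{-n}\le e^{-n}$, and $\pi_\F(G_t)$ is constant on $[-n,0]$. So neither bound in Corollary~\ref{cor:main}(1) can be improved beyond the value of $C$.
\end{remark}

\section{Morse geodesics}\label{sec:morse}

We finish by applying the criterion $W<\infty$ to the Morse property. The first step of the next proof is a directed form of middle recurrence \cite{DMS,ADT}.

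\begin{lemma}[Detours]\label{lem:detour}
Let $\gamma$ be Morse, with $M=M(100)$. Let $a<b$ in $\I$, and let $X,Y\in\X$ satisfy $\dsym(X,G_a)\le k$ and $\dsym(Y,G_b)\le k$. Suppose that an embedded loop $\alpha$ of $X$ misses a longest edge of $X$ and also misses a longest edge $e$ of $Y$. Then $T=b-a$ is bounded in terms of $r$, $M$ and $k$.
\end{lemma}

\begin{proof}
Here $O(1)$ denotes a quantity bounded in terms of $r$, $M$ and $k$. We assume that $T$ is large in terms of these and derive a contradiction.

\begin{claim}
Let $\eta$ be a directed $1$--Lipschitz path of parameter length at most $6T$, from a point $H$ with $d(G_a,H)=O(1)$ to $Y$. For each $\theta\in\{1/8,1/2\}$, some point of $\eta$ is within symmetrized distance $M$ of a point $G_v$ with $\theta T-M\le v-a\le(\theta+1/8)T+M$.
\end{claim}

Consider paths from $G_a$ to $G_b$ made of finitely many geodesics and forward subpaths of $\eta$. Charge each geodesic its length, and each subpath of $\eta$ one hundredth of its parameter length. Let $q$ be such a path, parameterized from $0$, whose cost is within $1$ of the infimum. Its cost is at most $6T/100+O(1)\le T/10$. Replacing a subpath by a geodesic shows that $(t-s)/100\le d(q(s),q(t))+1$. So $q$ is a $100$--quasigeodesic, and it stays within $M$ of $\gamma$.

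The running maximum of $d(G_a,\cdot)$ along $q$ goes from $0$ to at least $T$. It gains at most $T/10$ along the geodesic pieces. So there is a point $Z=q(\tau)$ on $\eta$ with $\theta T\le d(G_a,Z)\le(\theta+1/8)T$. Choose $v$ with $\dsym(Z,G_v)\le M$. The claim follows if $v\ge a$.

Suppose $v<a$. Follow $q$ from $Z$ to $G_b$ in steps of length at most $1$. The parameter of a nearby point of $\gamma$ increases by at most $2M+1$ at each step. So some $q(\tau')$ with $\tau'\ge\tau$ is within $M$ of $\gamma([a,a+2M+1])$. Then $d(q(0),q(\tau'))\le3M+1$, and so $T/8\le\tau\le\tau'=O(1)$. This is impossible, and the claim is proved.

We now construct two such paths. Choose a circle $\beta_1$ in $Y\setminus e$. As $r\ge3$, there is a circle $\beta_2$ in $Y\setminus e$ that misses a longest edge of $\beta_1$. For $s,s'\ge0$, obtain $Y_i(s,s')$ from $Y$ by scaling $\beta_i$ by $e^{-s}$, then scaling all of $Y\setminus e$ by $e^{-s'}$, and lengthening the edge $e$ to restore volume $1$. Put $Y_i'=Y_i(2T,2T)$. Since $d(Y,Y_i')\le\log(3r)$, an optimal map $X\to Y_i'$ has Lipschitz constant $\lambda\le e^{T+O(1)}$.

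Restrict this map to the circle $\alpha$ and lift it to the $\langle\alpha\rangle$--cover of $Y_i'$. Replace the circle in $X$ by its image in this cover, scaled by $1/\lambda$, attaching the rest of $X$ by the lifted map. Pass to the core. The resulting graph receives a $1$--Lipschitz difference of markings from $X$. It has volume between $1/(3r)$ and $1$, since a longest edge of $X$ survives. It also maps to $Y_i'$ by a $\lambda$--Lipschitz map that stretches $\alpha$ by exactly $\lambda$. Rescaling gives $H_i\in\X$ with $d(X,H_i)\le\log(3r)$ and $d(H_i,Y_i')\le T+O(1)$, and the latter distance is realized by $\alpha$.

Let $\eta_i$ consist of three stages: follow a geodesic from $H_i$ to $Y_i'$, then decrease $s'$ to $0$, and then decrease $s$ to $0$, each at unit speed. This path satisfies the hypotheses of the claim. During the first stage the length of $\alpha$ increases, so it is at most $e^{-2T}\ell(\alpha|Y)$. During the second, the length of $\beta_i$ is at most $e^{-2T}\ell(\beta_i|Y)$. Points of these two stages therefore have distance at least $2T$ to $Y$. Points within $M$ of $\gamma([a,b])$ have distance at most $T+O(1)$ to $Y$. So the points given by the claim belong to the third stage.

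Apply the claim to $\eta_1$ with $\theta=1/8$ and to $\eta_2$ with $\theta=1/2$. We get points $Y_i(s_i,0)$ within $M$ of $G_{v_i}$, where $a\le v_1\le v_2\le b-T/4$. Since $d(Y_1(s_1,0),Y)\le s_1$, we have $s_1\ge b-v_1-O(1)$. Therefore
\[
\ell(\beta_1|G_{v_2})\le e^{v_2-v_1}\ell(\beta_1|G_{v_1})\le e^{v_2-b+O(1)}\ell(\beta_1|Y)\le e^{-T/4+O(1)}\ell(\beta_1|Y).
\]
But a longest edge of $\beta_1$ is not scaled in $Y_2(s_2,0)$, so $\ell(\beta_1|G_{v_2})\ge e^{-M}\ell(\beta_1|Y)/(3r)$. This is a contradiction for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:morse}]
Suppose that $\gamma$ is Morse, and let $T_0$ exceed the bound of Lemma~\ref{lem:detour} for $k=0$. If $[t,t+T_0]\subset\I$, then $\sys G_t\ge\epsilon:=e^{-T_0}/(3r)$. Otherwise a shortest loop of $G_t$ would miss the longest edges of both $G_t$ and $G_{t+T_0}$, contrary to that lemma.

Let $[a,b+T_0]$ be a small interval with $a<b$, and let $B$ be a factor of volume at most $V$ on it. Then $G_a$ and $G_b$ are $\epsilon$--thick. Choose a primitive $\alpha\in B$ with $\ell(\alpha|G_a)\le V$. The thick part is cocompact, and only finitely many classes have length at most $V$ somewhere in a given compact set. So there is a rose $X$ with equal petals, one of which is $\alpha$, such that $\dsym(X,G_a)$ is bounded in terms of $r$ and $\epsilon$. Next apply Lemma~\ref{lem:unfold}(1) to $B$ and $G_b$, and give all edges of the resulting graph equal length. This produces $Y$ with $d(Y,G_b)$ bounded in which $\alpha$ misses a longest edge. Both graphs are thick, so $\dsym(Y,G_b)$ is also bounded in terms of $r$ and $\epsilon$. Lemma~\ref{lem:detour} now bounds $b-a$. Hence $W(\gamma)$ is bounded in terms of $r$ and $M(100)$, and $\gamma$ is strongly contracting.

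The converse is the usual argument for the Morse lemma; compare \cite[\S5]{AK}. Suppose that $W(\gamma)<\infty$. Then $\gamma$ is thick, so there is $\mu\ge1$ with $d(G_s,G_t)\le\mu|s-t|$ for all $s,t$. Put $D=1+D_\infty(\gamma)$. Let $q$ be a directed $L$--quasigeodesic with endpoints on $\gamma$. In what follows $O(1)$ depends on $\gamma$ and $L$. A point $H$ with $d(H,\gamma)=O(1)$ is uniformly thick by \eqref{eq:cand}, so it is within symmetrized distance $O(1)$ of its closest points.

Sample $q$ at points $H_0,\dots,H_n$, including both endpoints, with parameter gaps $h=2L\mu D$ and a possibly shorter last gap. Then $d(H_i,H_{i+1})\le\rho:=Lh+L$. Suppose that $H_i$ and $H_j$ have distance at most $\rho$ to $\gamma$ and that the samples between them do not. Use \eqref{eq:Plip} for the first step and contraction for the others. This gives $\diam(P(H_i)\cup P(H_j))\le D(j-i)+O(1)$. Therefore
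\[
2\mu D(j-i-1)-L\le d(H_i,H_j)\le\mu D(j-i)+O(1),
\]
and $j-i=O(1)$. Every point of $q$ thus has distance $O(1)$ to $\gamma$, and hence symmetrized distance $O(1)$. So $\gamma$ is Morse.
\end{proof}

\end{document}
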